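\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\sH}{\mathsf H}
\newcommand{\sv}{\mathsf v}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
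\DeclareMathOperator{\spn}{span}

\title{On the Cartan connection of a Wilczynski-flat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\v Cap, Doubrov and The proved that scalar ODE of order at least four, and
systems of order at least three, are of C-class if their generalized
Wilczynski invariants vanish. This means that the canonical Cartan connection
of such an equation descends to local spaces of solutions. Their proof
restricts the curvature by a recursion of Bernstein--Gelfand--Gelfand type.

We give a shorter proof by writing the connection down. One part of it is read
off from the Laguerre--Forsyth form of the linearization, and the other is an
orthogonal projection of a torsion tensor. A single Lie derivative shows that
the result descends. The article includes an elementary proof of the
uniqueness statement which identifies this connection with the canonical one.
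\end{abstract}

\maketitle

\section{Introduction}

Let $\cE$ be a system of $m$ ordinary differential equations of order $n+1$,
\begin{equation}\label{E:ODE}
 u^{(n+1)}=f(t,u,u',\dots,u^{(n)}),
\end{equation}
with smooth right hand side, taken up to contact transformations. (For
$m\ge2$ these are point transformations.) \'E.~Cartan \cite{Car} called a
class of equations a \emph{C-class} if the differential invariants of each
member are first integrals of it. A generic member can then be solved by
differentiation and elimination. One establishes this property by attaching a
canonical Cartan connection to the equation, as in \cite{DKM,CDT}, and showing
that it descends to the space of solutions. C-classes were found by Cartan
among scalar equations of order three, by Bryant \cite{Bry} in order four, and
by Grossman \cite{Gro} among systems of order two. Descent in orders five and
seven is treated in \cite{GN} and \cite{DG}.

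The general criterion involves the invariants of linear systems
\[
 h^{(n+1)}=P_n(t)h^{(n)}+\dots+P_0(t)h
\]
under substitutions $(t,h)\mapsto(s(t),\mu(t)h)$, where $\mu(t)\in\GL_m$. By
solving a Schwarzian equation for $s$ and a linear first order equation for
$\mu$, one locally reaches the \emph{Laguerre--Forsyth form}, in which $P_n=0$
and $\tr P_{n-1}=0$. For a system in this form put
\begin{equation}\label{E:Theta}
 \Theta_r=\sum_{j=1}^{r-1}(-1)^j
 \frac{(2r-j-1)!\,(n-r+j)!}{(r-j)!\,(j-1)!}\,P_{n-r+j}^{(j-1)},
 \qquad 2\le r\le n+1.
\end{equation}
Wilczynski \cite{Wil} for $m=1$, and Se-ashi \cite{Sea} in general, showed
that these are relative invariants. In particular, whether they all vanish
does not depend on the Laguerre--Forsyth form chosen.

\begin{defn}[\cite{Dou}]
The \emph{generalized Wilczynski invariants} of \eqref{E:ODE} are the
invariants $\Theta_r$ of its linearizations
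$h^{(n+1)}=\sum_j(\partial f/\partial u^{(j)})h^{(j)}$ along solutions. The
equation is \emph{Wilczynski-flat} if they all vanish.
\end{defn}

Our aim is a simple proof of the main result of \cite{CDT}, which is
Theorem~4.2 there. The precise meaning of C-class is recalled in
Definition~\ref{D:C}.

\begin{theorem}[\v Cap--Doubrov--The]\label{T:main}
Suppose that $m=1$ and $n\ge3$, or that $m\ge2$ and $n\ge2$. If
\eqref{E:ODE} is Wilczynski-flat, then it is of C-class.
\end{theorem}

As in \cite{CDT}, adding the cases settled by Cartan and Grossman shows that
the Wilczynski-flat scalar equations of order $\ge3$, and the Wilczynski-flat
systems of order $\ge2$, form C-classes.

The proof in \cite{CDT} obtains the connection from the general theory of
\cite{Cap}, using classification results of Kobayashi and Nagano to check the
hypotheses. It then locates the Wilczynski invariants in a quotient of the
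curvature. Finally, it passes from this quotient to the full curvature by a
recursion involving the covariant exterior derivative and polynomial inverses
of an algebraic Laplacian.

None of these steps is needed below. Flatness provides a vector field $Z$
along the solutions and a vector valued one-form $\theta$ whose Lie derivative
along $Z$ is a constant matrix times $\theta$. We complete $\theta$ to a
Cartan connection by making its torsion orthogonal to the image of the Spencer
differential $\delta$. If $B$ denotes the obstruction to descent, then
$\delta B$ turns out to be orthogonal to that image too, so $B=0$. Normality
follows at once, and uniqueness finishes the proof. Beyond the definitions, we
use only the classical facts on linear systems quoted above and elementary
properties of $\fsl_2$-modules.

The closest earlier work is \cite[\S4.4]{CDT}. It proposes to build the
connection from Doubrov's Segr\'e structure \cite{Dou} on the solution space,
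with the same normalization of torsion. That the resulting geometry recovers
$\cE$ with its filtered structure is stated there as an expectation. We take
up this idea but stay on $\cE$, so that neither the Segr\'e structure nor a
correspondence space has to be constructed. The missing identification then
reduces to the involutivity of the vertical bundles of a jet space.
Lemma~\ref{L:LF} is a dual form of a criterion which Kry\'nski
\cite{Kr1,Kr2} used for scalar equations. Absorption of torsion is classical
in the theory of $G$-structures \cite{Ste}. The proof of
Proposition~\ref{P:unique} is the usual argument of Tanaka theory, compare
\cite[\S3.1]{CS} and \cite{Cap}.

In \S\ref{S:setup} we fix the definitions, which are those of \cite{CDT}.
In \S\ref{S:norm} we prove two algebraic lemmas and deduce uniqueness. The
connection is constructed, and the theorem proved, in \S\ref{S:main}.
Throughout, $m$ and $n$ are as in Theorem~\ref{T:main}.

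\section{Equations, Cartan connections and C-class}\label{S:setup}

\subsection{The filtered structure of an ODE}

We view $\cE$ as a manifold with jet coordinates $(t,u_0,\dots,u_n)$ and put
$u_{n+1}:=f$. The total derivative and the $\R^m$-valued contact forms are
\[
 D=\partial_t+\textstyle\sum_{j=0}^n u_{j+1}\partial_{u_j},\qquad
 \vartheta_j=du_j-u_{j+1}\,dt\quad(0\le j\le n).
\]
They satisfy $\vartheta_j(D)=0$ and
\begin{equation}\label{E:lin}
 \cL_D\vartheta_j=\vartheta_{j+1}\quad(j<n),\qquad
 \cL_D\vartheta_n=\textstyle\sum_j\frac{\partial f}{\partial u_j}\vartheta_j .
\end{equation}
For $-n-1\le i\le-1$ let
\[
 E=\spn\{D\},\qquad
 F^i=\spn\{\partial_{u_n},\dots,\partial_{u_{n+1+i}}\},\qquad
 T^i\cE=E\oplus F^i .
\]
Each $F^i$ is involutive. The filtration $\{T^i\cE\}$ and the splitting
$T^{-1}\cE=E\oplus F^{-1}$ are preserved by contact transformations. We call
them \emph{the structure of} $\cE$. They are equivalent to the filtered
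$G_0$-structure of \cite[\S2.1]{CDT}.

\subsection{The homogeneous model}

Let $\fa=S^n\R^2\otimes\R^m$, let $\fq=\fsl_2\times\fgl_m\subset\End(\fa)$,
and let $\fg=\fq\ltimes\fa$ with $\fa$ abelian. For a basis $x,y$ of $\R^2$,
the standard triple $\X=x\partial_y$, $\sH=x\partial_x-y\partial_y$,
$\Y=y\partial_x$ acts on $\sv^j=x^{n-j}y^j/j!$ by
\[
 \X\sv^j=\sv^{j-1},\qquad \sH\sv^j=(n-2j)\sv^j,\qquad
 \Y\sv^j=(n-j)(j+1)\sv^{j+1},
\]
where $\sv^{-1}=\sv^{n+1}=0$. We abbreviate $\sv^j\otimes w$ to $\sv^jw$.
Grade $\fg$ by
\[
 \deg\Y=1,\quad \deg\sH=\deg\fgl_m=0,\quad \deg\X=-1,\quad
 \deg\sv^jw=j-n-1 .
\]
Put $\fg^i=\bigoplus_{j\ge i}\fg_j$, $\fa^i=\fa\cap\fg^i$ and $\fp=\fg^0$. The
negative part $\fg_-=\R\X\oplus\fa$ is generated by
$\fg_{-1}=\R\X\oplus\fa^{-1}$.

Let $Q$ be the image of $\GL_2\times\GL_m$ in $\GL(\fa)$ and let
$G=Q\ltimes\fa$. Restricting the $\GL_2$-factor to lower triangular,
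respectively diagonal, matrices gives subgroups $P\supset G_0$. Every element
of $P$ is uniquely of the form $g_0\exp(c\Y)$ with $g_0\in G_0$. The action on
$\fg_{-1}$ identifies $G_0$ with $\GL(\R\X)\times\GL(\fa^{-1})$.

Give $\fq$ the inner product $\tr(A^\top B)$ of block diagonal matrices of
size $2+m$. For the standard basis $e_k$ of $\R^m$, declare the $\sv^je_k$ to
be orthogonal to each other and to $\fq$, with squared length $(n-j)!/j!$.
Then the grading is orthogonal, and transposed elements of $Q$, or of $\fq$,
act on $\fg$ by adjoint maps. In particular, $\X$ is adjoint to $\Y$.

Spaces of multilinear maps inherit an inner product and an orthogonal grading.
We write $\phi_\ell$ for the component of $\phi$ of degree $\ell$, and call
$\phi$ \emph{positive} if $\phi_\ell=0$ for all $\ell\le0$.

\subsection{Normal Cartan connections and C-class}

We describe Cartan geometries $(\cG\to M,\omega)$ of type $(G,P)$ by pulling
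$\omega$ back along local sections. This gives \emph{gauges}: $\fg$-valued
one-forms $\sigma$ on open sets $U\subset M$ whose $\fg_-$-component
$\sigma_-$ is a coframe. Conversely, every gauge defines a Cartan connection
on $U\times P$. Changing the section by $g:U\to P$ replaces $\sigma$ by
\[
 \sigma^g=\Ad(g^{-1})\sigma+g^{-1}dg .
\]
The \emph{underlying structure} of $\sigma$ consists of the filtration
$T^iU=\sigma^{-1}(\fg^i)$, $i<0$, and the splitting of $T^{-1}U$ into
$\sigma^{-1}(\fq)$ and $\sigma^{-1}(\fa^{-1}+\fp)$. On $\cE$, we say that
$\sigma$ \emph{induces the structure of} $\cE$ if these bundles are $T^i\cE$,
$E$ and $F^{-1}$.

Let $C^k=\Hom(\Lambda^k\fg_-,\fg)$. The differential $\partial:C^1\to C^2$,
\[
 \partial\phi(a,b)=[a,\phi(b)]-[b,\phi(a)]-\phi([a,b]),
\]
preserves degrees. The curvature of $\sigma$ is
\[
 K=d\sigma+\tfrac12[\sigma,\sigma]=\kappa(\sigma_-,\sigma_-),
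 \qquad \kappa:U\to C^2 .
\]
The gauge is \emph{regular} if $\kappa$ is positive, and \emph{normal} if
$\kappa\perp\im\partial$.

This is the normalization of \cite[\S3.2]{CDT}. There $\kappa$ is extended by
zero on $\fp=\fg_-^\perp$ and is required to lie in the kernel of the adjoint
of the differential $\partial_\fg$ of $C^*(\fg,\fg)$, that is, in
$(\im\partial_\fg)^\perp$. The two conditions agree, because
$\langle\kappa,\partial_\fg\psi\rangle$ involves only the restriction of
$\partial_\fg\psi$ to $\Lambda^2\fg_-$, and this restriction is
$\partial(\psi|_{\fg_-})$. Since $\im\partial_\fg$ is $Q$-invariant and $Q$ is
closed under transposition, normality is preserved by
$\sigma\mapsto\sigma^g$. So are regularity, the underlying structure and the
condition $i_\X\kappa=0$, since $P$ preserves $\fq$, $\fa$ and each $\fg^i$.

\begin{defn}[{\cite[Definition 2.4]{CDT}}]\label{D:C}
The equation $\cE$ is of \emph{C-class} if the regular normal Cartan geometry
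of type $(G,P)$ inducing its structure satisfies $i_\X\kappa=0$.
\end{defn}

By \cite[Theorem 1.5.14]{CS}, this condition says that the geometry descends
to a geometry of type $(G,Q)$ on sufficiently small leaf spaces of $E$. We do
not assume that the geometry in Definition~\ref{D:C} exists or is unique. For
Wilczynski-flat equations both facts will be proved.

\section{Prolongation and uniqueness}\label{S:norm}

\subsection{The Spencer differential}

The map
\[
 \delta:\Hom(\fa,\fq)\to\Hom(\Lambda^2\fa,\fa),\qquad
 \delta\beta(a,b)=\beta(a)b-\beta(b)a,
\]
is $\fq$-equivariant and preserves degrees. Hence $\cN:=(\im\delta)^\perp$ is
a graded subspace. It is invariant under $\X$, because $\im\delta$ is
invariant under $\Y$.

For $\phi\in C^1$ write $\phi|_\fa=\alpha+\beta$ with $\alpha\in\End(\fa)$ and
$\beta\in\Hom(\fa,\fq)$, and let $\gamma$ be the $\fq$-component of
$\phi(\X)$. The definition of $\partial$ gives, for $a,b\in\fa$,
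\begin{equation}\label{E:del}
 \partial\phi(a,b)=\delta\beta(a,b),\qquad
 \partial\phi(\X,a)=([\X,\alpha]+\gamma)a+(\X\cdot\beta)(a).
\end{equation}

\begin{lemma}\label{L:Spencer}
The map $\delta$ is injective.
\end{lemma}

\begin{proof}
Since $\X$ acts nilpotently on $\ker\delta$, it suffices to show that
$\delta\beta=0$ and $\X\cdot\beta=0$ imply $\beta=0$. These hypotheses read
$\beta(a)b=\beta(b)a$ and $\beta(\X a)=[\X,\beta(a)]$. Write
\[
 \beta(\sv^nw)=p(w)\Y+q(w)\sH+r(w)\X+A(w),\qquad A(w)\in\fgl_m .
\]
Then
\[
 \beta(\sv^{n-1}w)=p(w)\sH-2q(w)\X,\qquad \beta(\sv^{n-2}w)=-2p(w)\X,
\]
and $\beta(\sv^jw)=0$ for $j<n-2$. Now
$\beta(\sv^{n-1}w)\,\sv^0w=np(w)\,\sv^0w$, whereas
$\beta(\sv^0w)\,\sv^{n-1}w$ is zero for $n\ge3$ and is $-2p(w)\,\sv^0w$ for
$n=2$. So $p=0$.

Consequently $\beta(\sv^jw')=0$ for $j\le n-2$, and by symmetry
$\beta(\sv^nw)$ kills $\sv^jw'$ for these $j$. Taking $j=0$ gives
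$A(w)=-nq(w)\,\mathrm{id}$, and therefore
\[
 \beta(\sv^nw)\,\sv^jw'=\bigl(-2j\,q(w)\sv^j+r(w)\sv^{j-1}\bigr)w'
 \qquad(0\le j\le n).
\]
If $n\ge3$, this vanishes for $j=1$. If $m\ge2$, take $j=n$. The expression is
then symmetric in $w$ and $w'$, and we may choose $w'$ linearly independent of
$w$. In both cases $q=r=0$, so $\beta=0$.
\end{proof}

\begin{lemma}\label{L:H1}
If $\phi\in C^1$ is positive and $\partial\phi=0$, then
$\phi=c\,[\,\cdot\,,\Y]$ for some $c\in\R$. In particular, $\phi$ has
degree one.
\end{lemma}

\begin{proof}
By positivity, $\phi(\X)=\gamma\in\fp$. By \eqref{E:del} and
Lemma~\ref{L:Spencer}, $\beta=0$ and $[\X,\alpha]=-\gamma$. So the class of
$\alpha$ in the $\fsl_2$-module $\End(\fa)/\fq$ is killed by $\X$. An
endomorphism of degree $\ell$ has $\sH$-weight $-2\ell$, and in a finite
dimensional module $\X$ is injective on the sum of the negative weight spaces.
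Hence $\alpha\in\fq$. Being positive, $\alpha=-c\Y$, and then $\gamma=c\sH$.
\end{proof}

\subsection{Uniqueness of normal gauges}

\begin{prop}\label{P:unique}
Let $\sigma$ and $\sigma'$ be regular normal gauges on $U$ with the same
underlying structure. Then $\sigma=(\sigma')^g$ for a unique $g:U\to P$.
\end{prop}

\begin{proof}
Each gauge induces isomorphisms $T^iU/T^{i+1}U\to\fg_i$ for $i<0$, where
$T^0U=0$. The factor $\exp(c\Y)$ of $g$ does not affect these. Exactly one
$G_0$-valued transformation of $\sigma'$ makes the two isomorphisms for $i=-1$
agree, and we apply it. For sections $\eta$ of $T^iU$ and $\zeta$ of $T^jU$,
regularity means
\begin{equation}\label{E:reg}
 \sigma([\eta,\zeta])\equiv[\sigma(\eta),\sigma(\zeta)]\pmod{\fg^{i+j+1}},
\end{equation}
and likewise for $\sigma'$. As $\fg_{-1}$ generates $\fg_-$, the isomorphisms
now agree for all $i$. Thus $\sigma'=\sigma+\phi(\sigma_-)$ with
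$\phi:U\to C^1$ positive.

We claim that $\partial\phi_\ell=0$ whenever $\ell\ge1$ and $\phi$ has no
components of degree less than $\ell$. Choose vector fields with constant
values $\sigma_-(\eta)=a\in\fg_i$ and $\sigma_-(\zeta)=b\in\fg_j$. Then
\begin{align*}
 (K'-K)(\eta,\zeta)={}&[\sigma(\eta),\phi(b)]-[\sigma(\zeta),\phi(a)]
   -\phi(\sigma_-([\eta,\zeta]))\\
 &+\cL_\eta(\phi(b))-\cL_\zeta(\phi(a))+[\phi(a),\phi(b)] .
\end{align*}
Work modulo $\fg^{i+j+\ell+1}$. The second line vanishes. By \eqref{E:reg},
the three terms in the first line add up to $\partial\phi_\ell(a,b)$. Since
$\kappa'$ is positive, the left hand side is $(\kappa'-\kappa)(a,b)$. Hence
$\partial\phi_\ell=\kappa'_\ell-\kappa_\ell$. This is orthogonal to
$\im\partial$ by normality, which proves the claim.

By Lemma~\ref{L:H1}, $\phi_1$ is a function times $[\,\cdot\,,\Y]$.
Transforming $\sigma'$ by $\exp(c\Y)$, for a function $c$, adds
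$c\,[\,\cdot\,,\Y]$ to $\phi_1$. So exactly one choice of $c$ achieves
$\phi_1=0$. After this transformation, the claim and Lemma~\ref{L:H1} give
$\phi_2=0$, $\phi_3=0$, and so on.
\end{proof}

\section{Wilczynski-flat equations and the main theorem}\label{S:main}

\subsection{The Laguerre--Forsyth coframe}

\begin{lemma}\label{L:LF}
The equation $\cE$ is Wilczynski-flat if and only if near each point there are
a nowhere vanishing function $\rho$ and a $\GL_m$-valued function $\mu$ such
that $Z=\rho D$ satisfies $\cL_Z^{n+1}(\mu\vartheta_0)=0$.
\end{lemma}

\begin{proof}
Start with arbitrary $\rho$ and $\mu$, and locally write $\rho=1/Ds$. On
one-forms annihilating $D$ we have $\cL_Z=\rho\cL_D$. By \eqref{E:lin},
$\vartheta_0$ satisfies the linearized equation with $\cL_D$ in place of
$d/dt$. So the forms $\cL_Z^j(\mu\vartheta_0)$ are computed by the same rules
as the derivatives $(d/ds)^j(\mu h)$ for a solution $h$ of the linearization.
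In particular,
\begin{equation}\label{E:tri}
 \cL_Z^j(\mu\vartheta_0)\equiv\rho^j\mu\,\vartheta_j
 \pmod{\vartheta_0,\dots,\vartheta_{j-1}}\qquad(0\le j\le n),
\end{equation}
and $\cL_Z^{n+1}(\mu\vartheta_0)=\sum_{j=0}^nP_j\,\cL_Z^j(\mu\vartheta_0)$ for
unique matrix functions $P_j$. Along each solution, these are the coefficients
of the linearization after the substitution $(t,h)\mapsto(s,\mu h)$. If they
vanish, then $\cE$ is Wilczynski-flat.

Conversely, choose $s$ and $\mu$ so that $P_n=0$ and $\tr P_{n-1}=0$. This
amounts to solving ordinary differential equations along the integral curves
of $D$, with coefficients that are smooth on $\cE$. Smooth initial data on a
hypersurface $t=\mathrm{const}$ therefore give smooth local solutions. By
\eqref{E:Theta}, $\Theta_r$ is a nonzero multiple of $P_{n+1-r}$ plus a
combination of derivatives of the $P_j$ with $j>n+1-r$. If all $\Theta_r$
vanish, we successively obtain $P_{n-1}=0,\dots,P_0=0$.
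\end{proof}

Split a gauge as $\sigma=\theta+\tau$, with $\theta$ taking values in $\fa$
and $\tau$ in $\fq$. We call it \emph{special} if there is a vector field $Z$
with
\begin{equation}\label{E:special}
 \sigma(Z)=\X,\qquad \cL_Z\theta=-\X\theta .
\end{equation}
The first condition implies that $Z$ spans $\ker\theta$ and, by Cartan's
formula, that
\begin{equation}\label{E:iZ}
 i_ZK=\cL_Z\sigma+[\X,\sigma].
\end{equation}
The second condition thus says that $i_Z$ kills the $\fa$-component of $K$. So
for a special gauge this component has the form
\begin{equation}\label{E:tor}
 d\theta+\tau\wedge\theta=T(\theta,\theta),\qquad
 T:U\to\Hom(\Lambda^2\fa,\fa).
\end{equation}
We call $T$ the \emph{torsion}. The $\fq$-component of $\kappa$ is always
positive, as $\fq\subset\fg^{-1}$. Hence a special gauge is regular if and
only if its torsion is positive.

\begin{lemma}\label{L:start}
Near each point of a Wilczynski-flat equation $\cE$, there is a regular
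special gauge inducing the structure of $\cE$.
\end{lemma}

\begin{proof}
With $\rho$, $\mu$ and $Z$ as in Lemma~\ref{L:LF}, put
\[
 \theta=\sum_{j=0}^n\sv^j\otimes(-\cL_Z)^j(\mu\vartheta_0),\qquad
 \tau=\rho^{-1}dt\;\X .
\]
Then \eqref{E:special} holds. The form $\tau$ vanishes on each $F^i$, and by
\eqref{E:tri}, $\theta$ maps $F^i$ isomorphically onto $\fa^i$. So
$\theta+\tau$ is a gauge inducing the structure of $\cE$.

Let $i\le j<0$, and let $\eta$ and $\zeta$ be sections of $F^i$ and
$F^j\subset F^i$. Since $F^i$ is involutive,
\[
 T(\theta(\eta),\theta(\zeta))=d\theta(\eta,\zeta)\in\fa^i\subset\fg^{i+j+1}.
\]
Thus $T$ is positive.
\end{proof}

\subsection{Absorbing the torsion}

\begin{prop}\label{P:absorb}
For each regular special gauge $\hat\sigma=\theta+\hat\tau$, there is a
regular normal gauge $\sigma$ with the same underlying structure and with
$i_\X\kappa=0$.
\end{prop}

\begin{proof}
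Let $\hat T$ be the torsion of $\hat\sigma$. Define $\beta:U\to\Hom(\fa,\fq)$
by requiring $-\delta\beta$ to be the orthogonal projection of $\hat T$ to
$\im\delta$. Put
\[
 \tau=\hat\tau+\beta(\theta),\qquad \sigma=\theta+\tau .
\]
The projection and the injective map $\delta$ preserve degrees, so $\beta$ is
positive. Therefore $\sigma-\hat\sigma$ maps $T^iU$ into $\fg^{i+1}$, and
$\sigma$ is a gauge with the same underlying structure. It is special for the
same $Z$. Its torsion $T=\hat T+\delta\beta$ is positive and takes values in
$\cN$. In particular, $\sigma$ is regular.

The one-form $i_ZK$ is $\fq$-valued and annihilates $Z$, so it equals
$B(\theta)$ for some $B:U\to\Hom(\fa,\fq)$. By \eqref{E:iZ},
\[
 \cL_Z\theta=-\X\theta,\qquad \cL_Z\tau=B(\theta)-[\X,\tau].
\]
Apply $\cL_Z$ to \eqref{E:tor}. The left hand side gives
\[
 -\X\,d\theta+(B(\theta)-[\X,\tau])\wedge\theta-\tau\wedge\X\theta
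 =(\delta B)(\theta,\theta)-\X\,T(\theta,\theta),
\]
and the right hand side gives
$(\cL_ZT)(\theta,\theta)-T(\X\theta,\theta)-T(\theta,\X\theta)$. Hence
\[
 \delta B=\cL_ZT+\X\cdot T .
\]
Both terms on the right take values in $\cN=(\im\delta)^\perp$. So
$\delta B=0$, and $B=0$ by Lemma~\ref{L:Spencer}. This proves $i_\X\kappa=0$.

Finally, let $\phi\in C^1$. Because $i_\X\kappa=0$, only the restriction of
$\partial\phi$ to $\Lambda^2\fa$ contributes to
$\langle\kappa,\partial\phi\rangle$. By \eqref{E:del}, this restriction lies
in $\im\delta$, which is orthogonal to $T$ and to all $\fq$-valued maps. So
$\sigma$ is normal.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Let $\cE$ be Wilczynski-flat. By Lemma~\ref{L:start} and
Proposition~\ref{P:absorb}, it is covered by regular normal gauges which
induce its structure and satisfy $i_\X\kappa=0$. By
Proposition~\ref{P:unique}, these are related on overlaps by unique $P$-valued
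functions, and uniqueness forces the cocycle condition. So the gauges define a
regular normal Cartan geometry on $\cE$ with $i_\X\kappa=0$. By
Proposition~\ref{P:unique} again, every regular normal geometry inducing the
structure of $\cE$ is isomorphic to this one, by a unique isomorphism covering
the identity. Hence $\cE$ is of C-class. \qed

\subsection{Remarks}

(1) The descended connection is explicit. Take $\sigma$ from
Proposition~\ref{P:absorb} and a function $s$ with $Zs=1$. Transforming
$\sigma$ by the $Q$-valued function $\exp(-s\X)$ gives
$\Ad(\exp s\X)\sigma-\X\,ds$. This form annihilates $Z$, and by \eqref{E:iZ}
it is invariant under $Z$. It is therefore the pullback of a gauge of type
$(G,Q)$ on a local space of solutions.

(2) The converse of Theorem~\ref{T:main} also follows. Suppose that
$i_\X\kappa=0$, and take a local section of $\cG$ tangent to the vector field
$\omega^{-1}(\X)$. By \eqref{E:iZ}, the resulting gauge is special. The
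$\sv^0$-component of $\theta$ has kernel $T^{-n}\cE$, so it is of the form
$\mu\vartheta_0$. Since $\cL_Z^{n+1}\theta=(-\X)^{n+1}\theta=0$,
Lemma~\ref{L:LF} shows that $\cE$ is Wilczynski-flat.

(3) In \cite[Remark 2.3]{CDT}, the theorem is extended to regular normal
geometries that do not come from equations. Flatness is then defined through
the $\End(\fa)$-component $A$ of $i_\X\kappa$. By \eqref{E:del}, normality
makes $A$ orthogonal to $[\X,\End(\fa)]$ and to $\fq$. Thus $A$ commutes with
$\Y$, and $A=\sum_{k=1}^n\Y^k\otimes A_k$ with $\tr A_1=0$. The $A_k$ serve as
the Wilczynski invariants. Our proof covers this case as well. If $A=0$, then
a section tangent to $\omega^{-1}(\X)$ gives a regular special gauge, and
Propositions~\ref{P:absorb} and~\ref{P:unique} yield $i_\X\kappa=0$.

\end{document}
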